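\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\mathrm X}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Sol}{\mathcal S}
\newcommand{\bA}{{\boldsymbol A}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bga}{{\boldsymbol\gamma}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bsi}{{\boldsymbol\sigma}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

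\begin{document}

\begin{center}
{\Large\bf The solvability set of the Gauss variational problem for condensers with arbitrarily many plates of infinite capacity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For which total charges $\ba=(a_i)_{i\in I}$ is the Gauss variational problem on a condenser $(A_i)_{i\in I}$ solvable? Zorii answered this question when a single plate has infinite capacity, under further restrictions on the kernel, the field and that plate. We answer it for any number of such plates, which may have both signs and, if equally signed, may overlap. The kernel need only be perfect and bounded between oppositely signed plates, and the field may include any nonnegative lower semicontinuous term. The problem is solvable if and only if no $a_\ell$ exceeds a threshold determined by the other charges. The thresholds are monotone under the domination principle, and $1$-Lipschitz if also Frostman's principle holds and the weight is~$1$. For the Riesz kernels, monotonicity holds for all condensers exactly when the order is at most~$2$.

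\vskip.2cm {\sl Subject classification}: 31C15.

\vskip.1cm {\sl Key words:} condenser, vector measure, external field, perfect kernel, domination principle
\end{abstract}

\section{Introduction}\label{sec:intr}

The problem of minimizing energy in an external field is due to Gauss, and its version for vector measures to Ohtsuka~\cite{O}. On noncompact conductors a minimizer may fail to exist, because part of the charge can escape to infinity. This paper determines the total charges for which that happens.

Let $\X$ be a locally compact Hausdorff space and $\kappa:\X\times\X\to[0,\infty]$ a symmetric, lower semicontinuous (l.s.c.) kernel, {\it perfect\/} in Fuglede's sense (Section~\ref{sec:prel}). For Radon measures we write $\kappa\nu:=\int\kappa(\cdot,y)\,d\nu(y)$, $\langle\varphi,\nu\rangle:=\int\varphi\,d\nu$ and $\kappa(\nu,\nu_1):=\langle\kappa\nu,\nu_1\rangle$. The signed measures of finite energy form a pre-Hilbert space $\E$ with $\|\nu\|^2=\kappa(\nu,\nu)$. Its positive cone is $\E^+$, and $\E^+_E$ consists of the $\nu\in\E^+$ concentrated on~$E$.

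A {\it condenser\/} is a countable, locally finite family $\bA=(A_i)_{i\in I}$ of closed sets, the {\it plates}, with signs $\alpha_i=\pm1$, such that plates of opposite signs are disjoint. Put $I^\pm:=\{i:\alpha_i=\pm1\}$, $A^\pm:=\bigcup_{i\in I^\pm}A_i$ and $A:=A^+\cup A^-$. Let $\E^+(\bA)$ be the cone of all $\bmu=(\mu^i)_{i\in I}$ with $\mu^i\in\E^+_{A_i}$ and $\sum_i\mu^i\in\E^+$. Given a continuous weight $g>0$ on~$A$, a measure $\chi\in\E$ and l.s.c.\ functions $\psi_i:A_i\to[0,\infty]$, define
\[R\bmu:=\sum_{i\in I}\alpha_i\mu^i,\qquad m_i(\bmu):=\langle g,\mu^i\rangle,\]
\[G(\bmu):=\|R\bmu\|^2+2\kappa(\chi,R\bmu)+2\sum_{i\in I}\langle\psi_i,\mu^i\rangle.\]
Thus the external field on $A_i$ is $\alpha_i\kappa\chi+\psi_i$. For a vector $\ba$ with
\begin{equation}\label{sum}a_i>0\quad(i\in I),\qquad|\ba|:=\sum_{i\in I}a_i<\infty,\end{equation}
the {\it Gauss variational problem\/} is to minimize $G$ over the $\bmu\in\E^+(\bA)$ with $m_i(\bmu)=a_i$ for all~$i$. Let $\D$ be the set of vectors~(\ref{sum}) for which the infimum is finite, and $\Sol\subset\D$ the set of those for which it is attained. Zorii \cite[Problem~5.1]{Z14} asked for a description of~$\Sol$.\footnote{Statements of \cite{Z14} are numbered as in the arXiv version of July 2012.}

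The closest results are those of \cite{Z14}, which builds on \cite{Z05,Z13}. There $\psi_i=0$, the kernel is bounded on $A^+\times A^-$, and $g$ has a positive infimum and obeys a growth condition. In addition:
\begin{itemize}
\item[(a)] $\kappa$ is continuous off the diagonal, vanishes at infinity and satisfies the generalized maximum principle;
\item[(b)] $\chi$ is bounded, and the support of $\chi^\pm$ does not meet $A^\mp$;
\item[(c)] the plates of infinite capacity, $A_\ell$ with $\ell\in L$, are all negative.
\end{itemize}
Let $\tilde\bla$ solve the auxiliary problem
\begin{equation}\label{old}\text{minimize $G(\bmu)$ subject only to $m_i(\bmu)=a_i$ for $i\notin L$},\end{equation}
and put $\tilde a_i:=m_i(\tilde\bla)$. If $L=\{\ell\}$ and $A_\ell$ meets no other plate, then $\ba\in\Sol$ if and only if $a_\ell\le\tilde a_\ell$ \cite[Theorem~7.3]{Z14}. For larger $L$, \cite[Theorem~7.2]{Z14} decides only the vectors with $a_\ell\ge\tilde a_\ell$ for all $\ell\in L$.

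Later work has treated scalar measures on a single set, with more general sets and fields \cite{DOSW,Shu,Z22,Z23,Z24}, and condensers whose oppositely signed plates touch \cite{DFHSZ,Z19}. To our knowledge, $\Sol$ has not been described even for two plates of infinite capacity.

Theorem~\ref{th:main} describes $\Sol$ for arbitrary $L$, without (a)--(c), without the growth condition, and with arbitrary $\psi_i$. It says that
\[\ba\in\Sol\iff a_\ell\le\Sigma_\ell(\ba)\quad\text{for all }\ell\in L,\]
where the threshold $\Sigma_\ell(\ba)$ is given by an auxiliary problem that does not involve~$a_\ell$.

We then study the shape of $\Sol$. Under the domination principle the thresholds are monotone, and for the classical kernels with $g=1$ they are $1$-Lipschitz (Theorem~\ref{th:comp}). For these kernels and negative plates $A_\ell$, it follows that the inequalities $a_\ell\le\tilde a_\ell$, $\ell\in L$, are sufficient for solvability, and that their sum is necessary (Corollary~\ref{cor:box}). The sufficiency fails for every Riesz kernel of order greater than~$2$, even under the standing assumptions of~\cite{Z14} (Theorem~\ref{th:counter}). In the following case the answer is explicit.

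\begin{example}\label{ex:intro}
Consider the Riesz kernel $\kappa_\alpha(x,y)=|x-y|^{\alpha-n}$, $0<\alpha<n$, in $\mathbb R^n$, $n\ge2$. Let $g=1$, $\psi_i=0$ for all $i$, ${\rm dist}(A^+,A^-)>0$, and let $\chi\in\E$ be bounded. Suppose that no negative plate is $\alpha$-thin at infinity; see~(\ref{thin}).
\end{example}

\begin{proposition}\label{pr:riesz}
In this situation let $\alpha\le2$ and $\chi\ge0$. A vector $\ba\in\D$ belongs to $\Sol$ if and only if every positive plate has finite capacity and
\begin{equation}\label{half}\sum_{j\in I^-}a_j\le\chi(\mathbb R^n)+\sum_{i\in I^+}a_i.\end{equation}
The ``if'' part holds for all $\alpha\in(0,n)$ and signed $\chi$.
\end{proposition}

Sections~\ref{sec:prel} and~\ref{sec:aux} concern scalar measures. The hypotheses are collected in Section~\ref{sec:stand} and the results are stated in Section~\ref{sec:main}. The proofs occupy Sections~\ref{sec:extr}--\ref{sec:last}. They start by relaxing the constraints on the charges to inequalities, a device familiar from Thomas--Fermi theory~\cite{LS}. The minimizers of the relaxed problem take the place of the extremal measures of~\cite{Z14}.

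\section{Preliminaries}\label{sec:prel}

The facts in the next two paragraphs are from \cite{F1,F2}. A kernel is {\it perfect\/} if it is strictly positive definite and {\it consistent}, that is:
\begin{itemize}
\item[(C)] a net in $\E^+$ that is bounded in norm and converges vaguely also converges weakly, to the same limit.
\end{itemize}
Then $\E^+$ is complete in the norm (strong) topology, and strong convergence in $\E^+$ implies vague convergence. The maps $\nu\mapsto\|\nu\|$ and $\nu\mapsto\langle\psi,\nu\rangle$, where $\psi\ge0$ is l.s.c., are vaguely l.s.c.\ on positive measures. We regard Radon measures as inner regular Borel measures. Every $\nu\in\E^+$ is the strong limit of its restrictions to compact sets, and so is concentrated on a $\sigma$-compact set.

We write $C(\cdot)$ for interior capacity, and ``n.e.'' for ``outside a set of interior capacity zero''. A Borel set has interior capacity zero exactly when it is null for all $\nu\in\E^+$. If $\nu\in\E$, then $\kappa|\nu|<\infty$ n.e.; we put $\kappa\nu:=0$ on the exceptional set. Each compact set $K$ carries a measure $\theta_K\in\E^+$ of mass $C(K)<\infty$ whose potential is ${}\ge1$ n.e.\ on $K$ and ${}\le1$ on the support of~$\theta_K$. For closed $F$ the cone $\E^+_F$ is complete, and $P_F$ denotes the orthogonal projection onto it.

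The following principles are assumed only where this is stated.
\begin{itemize}
\item The {\it generalized maximum principle\/} with constant $h$: if $\nu\in\E^+$ has compact support and $\kappa\nu\le1$ there, then $\kappa\nu\le h$ on~$\X$. For $h=1$ this is {\it Frostman's principle}.
\item The {\it domination principle\/}: if $\mu,\nu\in\E^+$ and $\kappa\mu\le\kappa\nu$ $\mu$-a.e., then $\kappa\mu\le\kappa\nu$ n.e.\ on~$\X$.
\end{itemize}
Every Riesz kernel is perfect and satisfies the first principle with $h=2^{n-\alpha}$. For $\alpha\le2$ it satisfies Frostman's and the domination principles \cite[Theorems~1.5, 1.10, 1.15, 1.18, 1.27, 1.29]{L}. The associated $\alpha$-Green kernels are also perfect and satisfy these two principles \cite[Theorems~4.6, 4.9, 4.11]{FZ}.

\section{Auxiliary results on scalar measures}\label{sec:aux}

The first lemma is standard; compare \cite[Lemma~3.8]{Z14}.

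\begin{lemma}\label{l:mass}
Assume the generalized maximum principle with constant $h$. If $\mu,\nu\in\E^+$ and $\kappa\mu\le\kappa\nu$ $\mu$-a.e., then $\mu(\X)\le h\nu(\X)$.
\end{lemma}

\begin{proof}
For compact $K\subset\{\kappa\mu\le\kappa\nu\}$ we have $\mu(K)\le\kappa(\mu,\theta_K)\le\kappa(\nu,\theta_K)\le h\nu(\X)$.
\end{proof}

The next lemma is a form of Kato's inequality (cf.~\cite{BP}). The one after it reflects the classical link between maximum principles and contractions~\cite{De}. We derive both directly from the domination principle.

\begin{lemma}\label{l:kato}
Assume the domination principle. Let $\nu\in\E$, and let $E$ be a Borel set with $\kappa\nu\ge0$ n.e.\ on $E$ and $\kappa\nu\le0$ n.e.\ on $\X\setminus E$. Then $\kappa(\nu|_E)\ge0$ n.e.\ on~$\X$.
\end{lemma}

\begin{proof}
We first show that for each $\xi\in\E$ there is a measure $\omega$ with
\begin{equation}\label{om}0\le\omega\le\xi^-,\qquad\kappa(\xi+\omega)\ge0\text{ n.e.},\qquad\kappa(\xi+\omega,\omega)=0.\end{equation}
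Let $\omega$ minimize $\|\xi+\omega\|$ on the complete convex set $\{0\le\omega\le\xi^-\}$. Variations in the directions $(\xi^--\omega)|_B$, with $B$ Borel, give $\kappa(\xi^--\omega)\le\kappa\xi^+$ almost everywhere for $\xi^--\omega$. By domination this holds n.e. Variation in the direction $-\omega$ gives $\kappa(\xi+\omega,\omega)\le0$, and (\ref{om}) follows.

Let $\omega_1,\omega_2$ correspond in this way to $\xi_1:=\nu|_E$ and $\xi_2:=-\nu|_{\X\setminus E}$. Since $\nu=\xi_1-\xi_2$,
\[\kappa(\xi_1+\omega_2)\ge\kappa(\xi_2+\omega_2)\ge0\quad\text{n.e.\ on }E.\]
As $E$ carries $\xi_1^-$, domination yields $\kappa(\xi_1+\omega_2)\ge0$ n.e.\ on~$\X$. Integrating against $\omega_1$ and using (\ref{om}), we get $\kappa(\omega_2-\omega_1,\omega_1)\ge0$. By symmetry $\kappa(\omega_1-\omega_2,\omega_2)\ge0$. The sum of these inequalities shows that $\omega_1=\omega_2$. The two measures are mutually singular, so both vanish, and (\ref{om}) gives $\kappa\xi_1\ge0$ n.e.
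\end{proof}

\begin{lemma}\label{l:plus}
Under the domination principle, $\int(\kappa\nu)^+\,d\nu\ge0$ for every $\nu\in\E$.
\end{lemma}

\begin{proof}
Put $U:=\kappa|\nu|\in L^1(|\nu|)$ and $E_t:=\{\kappa\nu>tU\}$ for $0<t<1$. Apply Lemma~\ref{l:kato} to $\nu-t|\nu|$ and $E_t$, and integrate the result against $|\nu|$. This gives
\[\int_{E_t}U\,d\nu\ge t\int_{E_t}U\,d|\nu|\ge0.\]
Now integrate in $t$, noting that $\int_0^1U1_{E_t}\,dt=(\kappa\nu)^+$ wherever $U<\infty$.
\end{proof}

For the kernel $\kappa_\alpha$, a closed set $F\subset\mathbb R^n$ is {\it $\alpha$-thin at infinity\/} if
\begin{equation}\label{thin}\sum_{k\ge1}2^{-k(n-\alpha)}C(F_k)<\infty,\qquad F_k:=F\cap\{2^k\le|x|\le2^{k+1}\}.\end{equation}
In particular, sets of finite capacity are $\alpha$-thin at infinity. The following fact is essentially known (see \cite{KM}, and \cite{ZD} for $\alpha\le2$).

\begin{lemma}\label{l:thin}
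Let $0<\alpha<n$ and let $\nu\in\E$ be bounded, with $\nu(\mathbb R^n)>0$. If $\kappa_\alpha\nu\le0$ n.e.\ on a closed set $F$, then $F$ is $\alpha$-thin at infinity.
\end{lemma}

\begin{proof}
Put $B_k:=\{2^{k-1}\le|y|\le2^{k+2}\}$. If $x\in F_k$ and $y\notin B_k$, then $|x-y|\ge|x|/2$. By dominated convergence, $|x|^{n-\alpha}\kappa_\alpha(\nu|_{\mathbb R^n\setminus B_k})(x)\to\nu(\mathbb R^n)$ as $k\to\infty$, uniformly for $x\in F_k$. Hence there is $c>0$ such that, for large $k$,
\[\kappa_\alpha(\nu^-|_{B_k})\ge c\,2^{-k(n-\alpha)}\quad\text{n.e.\ on }F_k.\]
Integration against $\theta_{F_k}$ gives $c\,2^{-k(n-\alpha)}C(F_k)\le2^{n-\alpha}\nu^-(B_k)$. The right-hand side is summable in~$k$.
\end{proof}

\section{Standing assumptions}\label{sec:stand}

The data $\kappa$, $\bA$, $g$, $\chi$, $\psi_i$ are as in the definition of $G$ in Section~\ref{sec:intr}. The only further requirement is that, for some $M<\infty$,
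\begin{equation}\label{sep}\kappa(x,y)\le Mg(x)g(y)\quad\text{for all }(x,y)\in A^+\times A^-.\end{equation}
It holds if $\kappa$ is bounded on $A^+\times A^-$ and $g_{\inf}:=\inf_Ag>0$.

For $E\subset A$, let $C_g(E)$ be the supremum of $\langle g,\nu\rangle^2$ over the $\nu\in\E^+$ with compact support in $E$ and $\|\nu\|\le1$. For $g=1$ this is $C(E)$. If $\nu\in\E^+$ and $E$ is $\nu$-measurable, then
\begin{equation}\label{cg}\int_Eg\,d\nu\le C_g(E)^{1/2}\|\nu\|.\end{equation}
With the convention $\inf\varnothing=\infty$, put
\[p_i:=\inf\bigl\{t\ge0:\ C_g(\{x\in A_i:\psi_i(x)\le tg(x)\})=\infty\bigr\},\qquad L:=\{i\in I:\ p_i<\infty\}.\]
As Section~\ref{sec:extr} will show, $2p_i$ is the cost of sending a unit charge to infinity along~$A_i$.

\begin{remark}\label{r:L}
If $\psi_i=0$, then $p_i=0$ when $C_g(A_i)=\infty$, and $p_i=\infty$ otherwise. In \cite{Z14} one has $g_{\inf}>0$, and on each plate either $g$ is bounded or $g^r\le\kappa\nu$ n.e.\ for some $r>1$ and $\nu\in\E$. In the second case $g\le g_{\inf}^{1-r}\kappa\nu$, so $C_g(A_i)$ and $C(A_i)$ are both finite. Hence in that setting our $L$ is the set $L$ of \cite{Z14}, and $g$ is bounded on each $A_\ell$, $\ell\in L$.
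\end{remark}

\begin{remark}
Adding $cg$ to every $\psi_i$ does not change the minimizers. So fields with $\psi_i\ge-cg$ are covered too. For the Riesz kernels and $g=1$, these include the fields of finitely many point charges of any signs outside~$A$.
\end{remark}

\section{Description of the set $\Sol$}\label{sec:main}

\begin{definition}\label{d:thr}
Let $\ba\in\D$ and $\ell\in L$. The {\it $(\ba,\ell)$-problem\/} is to minimize
\begin{equation}\label{auxf}G(\bmu)-2p_\ell m_\ell(\bmu)+2\sum_{k\in L\setminus\{\ell\}}p_k\bigl(a_k-m_k(\bmu)\bigr)\end{equation}
over the $\bmu\in\E^+(\bA)$ such that
\[m_i(\bmu)=a_i\quad(i\notin L),\qquad m_k(\bmu)\le a_k\quad(k\in L\setminus\{\ell\}),\qquad m_\ell(\bmu)<\infty.\]
The {\it threshold\/} $\Sigma_\ell(\ba)\in[0,\infty]$ is the infimum of $m_\ell(\bsi)$ over all solutions $\bsi$ of this problem. It is $\infty$ if there are none.
\end{definition}

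If all $\psi_i$ vanish, then (\ref{auxf}) is just $G(\bmu)$. The coordinate $a_\ell$ does not occur in the definition. Replacing it by any other positive number keeps $\ba$ in $\D$, as one sees by rescaling $\mu^\ell$.

\subsection{Main results}

\begin{theorem}\label{th:main}
Under the standing assumptions,
\begin{equation}\label{main}\Sol=\bigl\{\ba\in\D:\ a_\ell\le\Sigma_\ell(\ba)\text{ for all }\ell\in L\bigr\}.\end{equation}
Moreover, the following hold for $\ba\in\D$ and $\ell\in L$.
\begin{itemize}
\item[\rm(i)] If $L=\{\ell\}$, or if $A_\ell$ meets no other plate, then $m_\ell(\bsi)=\Sigma_\ell(\ba)$ for every solution $\bsi$ of the $(\ba,\ell)$-problem.
\item[\rm(ii)] If $\psi_\ell=0$, then every such solution satisfies
\[\sigma^\ell=P_{A_\ell}\Bigl(-\alpha_\ell\Bigl[\chi+\sum_{i\ne\ell}\alpha_i\sigma^i\Bigr]\Bigr).\]
\item[\rm(iii)] Let $\psi_\ell=0$, $\ell\in I^-$, $g_{\inf}>0$ and $g\le c<\infty$ on $A_\ell$. If the generalized maximum principle holds with constant $h$, then
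\[\Sigma_\ell(\ba)\le hc\Bigl[\chi^+(\X)+g_{\inf}^{-1}\sum_{i\in I^+}a_i\Bigr].\]
\end{itemize}
\end{theorem}

By Remark~\ref{r:L}, the case $L=\{\ell\}$ contains \cite[Theorem~7.3]{Z14}. The next theorem says that a plate can hold more charge when the opposite charges increase or the like charges decrease. For $\ba,\ba'\in\D$ put
\[\rho_\ell(\ba,\ba'):=\sum_{i\ne\ell}\bigl[\alpha_\ell\alpha_i(a_i-a_i')\bigr]^+.\]

\begin{theorem}\label{th:comp}
Assume the domination principle, and let $\ell\in L$ and $\ba,\ba'\in\D$.
\begin{itemize}
\item[\rm(i)] If $\rho_\ell(\ba,\ba')=0$, then $\Sigma_\ell(\ba')\le\Sigma_\ell(\ba)$.
\item[\rm(ii)] If $g=1$ and Frostman's principle holds, then $\Sigma_\ell(\ba')\le\Sigma_\ell(\ba)+\rho_\ell(\ba,\ba')$.
\end{itemize}
\end{theorem}

Write $\ba'\preceq\ba$ if $\alpha_ia_i'\le\alpha_ia_i$ for all $i\in I$.

\begin{corollary}\label{cor:order}
Assume the domination principle. If $\ba\in\D$ and $\ba'\preceq\ba\preceq\ba''$ for some $\ba',\ba''\in\Sol$, then $\ba\in\Sol$. When $L\subset I^-$, the vector $\ba''$ is not needed. If $g=1$ and Frostman's principle holds, then $\Sol$ is closed in $\D$ for the metric $\sum_i|a_i-a_i'|$.
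\end{corollary}

The single auxiliary problem (\ref{old}) bounds $\Sol$ from both sides.

\begin{corollary}\label{cor:box}
Let all $\psi_i$ vanish and let $\ba\in\D$. Suppose that {\rm(\ref{old})} has a solution $\tilde\bla$ whose charges $\tilde a_i:=m_i(\tilde\bla)$ are summable.
\begin{itemize}
\item[\rm(i)] If $a_\ell\ge\tilde a_\ell$ for all $\ell\in L$, then $\ba\in\Sol$ if and only if $\ba=\tilde\ba$.
\item[\rm(ii)] Let $L\subset I^-$ and assume the domination principle. If $a_\ell\le\tilde a_\ell$ for all $\ell\in L$, then $\ba\in\Sol$.
\item[\rm(iii)] Let $L\subset I^-$, $g=1$, and assume the domination and Frostman principles. If $\ba\in\Sol$, then $\sum_{\ell\in L}a_\ell\le\sum_{\ell\in L}\tilde a_\ell$.
\end{itemize}
\end{corollary}

Part (i) is the criterion of \cite[Theorem~7.2]{Z14}, now without (a)--(c). The domination principle cannot be removed from part~(ii).

\begin{theorem}\label{th:counter}
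Let $\kappa=\kappa_\alpha$ with $2<\alpha<n$, and let $g=1$, $\chi=0$, $\psi_i=0$. There are a finite condenser and a vector $\ba\in\D$ with the following properties. The plates are at positive distances from each other, $L$ consists of two elements of $I^-$, and
\[a_\ell<\tilde a_\ell\quad\text{for both }\ell\in L,\qquad\text{but}\quad\ba\notin\Sol.\]
Hence the conclusions of Theorem~{\rm\ref{th:comp}(i)} and Corollary~{\rm\ref{cor:box}(ii)} hold for $\kappa_\alpha$ and all condensers if and only if $\alpha\le2$.
\end{theorem}

\subsection{Examples}

In Example~\ref{ex:intro} the set $\Sol$ is given by one linear inequality. In general it need not be convex. In fact, for two plates Theorem~\ref{th:comp} gives all the restrictions on a threshold, up to uniform approximation on bounded intervals.

\begin{example}\label{ex:univ}
Consider the kernel $|x-y|^{-1}$ in $\mathbb R^3$, with $g=1$ and $\psi_i=0$. Let $\phi\in C^2[0,T]$ satisfy $\phi(0)\ge0$ and $0<\phi'<1$. Such functions are uniformly dense among the nonnegative, nondecreasing, $1$-Lipschitz functions on $[0,T]$.
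\end{example}

\begin{proposition}\label{pr:univ}
There are a compact positive plate $A_1$, a negative plate $A_2$ of infinite capacity and a measure $\chi\in\E$ such that $\Sigma_2(\ba)=\phi(a_1)$ for $0<a_1\le T$.
\end{proposition}

\begin{example}\label{ex:sharp}
Formula (\ref{main}) becomes false if any one of (\ref{sep}), the summability of $\ba$, and strict positive definiteness is dropped. In each case below $\X$ is discrete, $\psi_i=0$, and $\kappa$ is block diagonal with finite blocks. Then (C) holds, since finitely supported measures are dense in $\E$ and have finitely supported potentials. We write $\varepsilon_k$ for a Dirac measure.

(1) Let $A_i=\mathbb N\times\{i\}$, $i=1,2$, have opposite signs, $\X=A_1\cup A_2$, $g=1$, $\ba=(1,1)$ and $\kappa((k,i),(k',j))=\delta_{kk'}(4^k+2^k\delta_{ij})$. Then $L=\varnothing$. For measures with point masses $x_k$ on $A_1$ and $y_k$ on $A_2$,
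\[G=\sum_{k\ge1}\bigl[4^k(x_k-y_k)^2+2^k(x_k^2+y_k^2)\bigr].\]
The infimum is $2$. It could be attained only at $x_k=y_k=2^{-k}$, where both components have infinite energy.

(2) Let $\X=\mathbb Z$ with the identity kernel and $g(j)=2^{\max(j,0)}$. Take positive plates $A_1=\{j\le1\}$ and $A_k=\{k-1,k\}$, $k\ge2$, with all $a_k=1$. Put $\mu^k=2^{-k}\varepsilon_k$ and $\chi=-\sum_{k\ge1}\mu^k$. Then $(\mu^1,\mu^2,\dots)$ solves the Gauss problem. But $(0,\mu^1,\mu^2,\dots)$ solves the $(\ba,1)$-problem, so $\Sigma_1=0$.

(3) Let $\X=A_1=\mathbb N$ be a positive plate, and let $\kappa$ be the identity except that $\kappa(1,2)=\kappa(2,1)=1$. Take $\chi=-\varepsilon_1$, $g(2)=2$, and $g=1$ elsewhere. The measure $\varepsilon_1$ shows that $\Sigma_1\le1$, while $\varepsilon_2$ solves the Gauss problem with $a_1=2$.
\end{example}

\section{Extremal measures and their potentials}\label{sec:extr}

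Fix $\ba$ satisfying (\ref{sum}) and a vector $\bt=(t_i)_{i\in I}$ with $-1\le t_i\le p_i$. Let $\K_i$ consist of the $\nu\in\E^+_{A_i}$ with $\langle g,\nu\rangle\le a_i$, and $\K(\ba)$ of the $\bmu\in\E^+(\bA)$ with $\mu^i\in\K_i$ for all $i$. With the convention $\infty\cdot0=0$, define on these convex sets
\begin{align*}
\Lambda_i(\nu)&:=\langle\psi_i,\nu\rangle+t_i\bigl(a_i-\langle g,\nu\rangle\bigr)\in[-a_i,\infty],\\
G_{\ba,\bt}(\bmu)&:=\|\chi+R\bmu\|^2-\|\chi\|^2+2\sum_{i\in I}\Lambda_i(\mu^i).
\end{align*}
The main case is $\bt=\bp:=(p_i)_{i\in I}$. If $G_{\ba,\bp}(\bmu)<\infty$, then $m_i(\bmu)=a_i$ for $i\notin L$. If $m_i(\bmu)=a_i$ for all $i$, then $G_{\ba,\bt}(\bmu)=G(\bmu)$.

\begin{definition}
For $\ba\in\D$, a minimizer of $G_{\ba,\bp}$ on $\K(\ba)$ is called {\it extremal\/} for $\ba$.
\end{definition}

\begin{lemma}\label{l:inf}
The infimum of $G_{\ba,\bp}$ on $\K(\ba)$ equals the infimum in the Gauss variational problem.
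\end{lemma}

\begin{proof}
Clearly it is not larger. Let $G_{\ba,\bp}(\bga)<\infty$ and $\epsilon>0$. For $\ell\in L$, the definition of $p_\ell$ provides $\tau^\ell\in\E^+_{A_\ell}$ with
\[\langle g,\tau^\ell\rangle=1,\qquad\|\tau^\ell\|\le\epsilon,\qquad\langle\psi_\ell,\tau^\ell\rangle\le p_\ell+\epsilon.\]
Add $(a_\ell-m_\ell(\bga))\tau^\ell$ to $\gamma^\ell$ for each $\ell\in L$. The norms of the added measures have sum at most $\epsilon|\ba|$. So we obtain $\bmu\in\E^+(\bA)$ with $m_i(\bmu)=a_i$ for all $i$ and
\[\|R\bmu-R\bga\|\le\epsilon|\ba|,\qquad\sum_i\langle\psi_i,\mu^i\rangle\le\sum_i\Lambda_i(\gamma^i)+\epsilon|\ba|.\]
Thus $G(\bmu)\le G_{\ba,\bp}(\bga)+O(\epsilon)$ as $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{l:lsc}
For each $c<\infty$, the functional $\Lambda_i$ is vaguely l.s.c.\ on $\{\nu\in\K_i:\|\nu\|\le c\}$.
\end{lemma}

\begin{proof}
We have $\Lambda_i(\nu)=\sup_{s<t_i}\{\langle\psi_i-sg,\nu\rangle+sa_i\}$. It therefore suffices to treat $\langle f,\nu\rangle$, where $f:=\psi_i-sg$ and $s<p_i$. If $s\le0$, then $f$ is nonnegative and l.s.c., and we are done.

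Let $s>0$. The set $F:=\{x\in A_i:f(x)\le0\}$ has $C_g(F)<\infty$. We claim that (cf.\ the proof of \cite[Lemma~10.1]{Z14})
\begin{equation}\label{tight}\inf\{C_g(F\setminus K):\ K\text{ compact}\}=0.\end{equation}
Otherwise there are $b>0$ and measures $\nu_K\in\E^+_{F\setminus K}$ with $\|\nu_K\|\le1$ and $\langle g,\nu_K\rangle\ge b$. The net $(\nu_K)$ tends to $0$ vaguely, hence weakly by~(C). By Mazur's theorem, applied in the completion of $\E$, it has convex combinations of arbitrarily small norm. This contradicts (\ref{cg}) for~$F$.

Given a compact $K$, choose a continuous $\varphi:\X\to[0,1]$ with compact support and $\varphi=1$ on~$K$. The function $f_K:=f^+-\varphi f^-$ is l.s.c.\ on $A_i$, and $f_K+s\varphi g\ge0$. Hence $\langle f_K,\nu\rangle$ is vaguely l.s.c. By (\ref{cg}),
\[0\le\langle f_K-f,\nu\rangle\le s\int_{F\setminus K}g\,d\nu\le sc\,C_g(F\setminus K)^{1/2}.\]
So (\ref{tight}) shows that $\langle f,\nu\rangle$ is a uniform limit of l.s.c.\ functionals.
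\end{proof}

\begin{lemma}\label{l:exist}
Let $\ba\in\D$. Every minimizing sequence for $G_{\ba,\bt}$ on $\K(\ba)$ has a subnet whose components converge vaguely to those of a minimizer. In particular, extremal measures exist.
\end{lemma}

\begin{proof}
The infimum is finite, and $\|R\bmu\|$ is bounded along a minimizing sequence. The Jordan parts of $R\bmu$ are $R\bmu^\pm=\sum_{i\in I^\pm}\mu^i$. By (\ref{sep}),
\[\|R\bmu^+\|^2+\|R\bmu^-\|^2=\|R\bmu\|^2+2\kappa(R\bmu^+,R\bmu^-)\le\|R\bmu\|^2+2M|\ba|^2.\]
Thus $R\bmu^\pm$, and hence all $\mu^i$, stay bounded in norm. Each $\K_i$ is vaguely bounded because $g$ is positive and continuous. By Tychonoff's theorem, some subnet $(\bmu_s)$ converges vaguely in each component to a vector measure~$\bga$.

Local finiteness gives $R\bmu_s^\pm\to R\bga^\pm$ vaguely. Since the plates are closed, lower semicontinuity gives $\bga\in\K(\ba)$. By (C), $R\bmu_s\to R\bga$ weakly, so $\|\chi+R\bga\|\le\liminf\|\chi+R\bmu_s\|$. Applying Lemma~\ref{l:lsc} to finite partial sums of the nonnegative series $\sum_i(\Lambda_i+a_i)$, we conclude that $G_{\ba,\bt}(\bga)\le\liminf G_{\ba,\bt}(\bmu_s)$.
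\end{proof}

Put $W^i_\bga:=\alpha_i\kappa(\chi+R\bga)+\psi_i$. The next lemma should be compared with \cite[Theorem~12.1 and Lemma~13.2]{Z14}. It needs no continuity of the kernel.

\begin{lemma}\label{l:kkt}
Let $\bga\in\K(\ba)$ and $G_{\ba,\bt}(\bga)<\infty$. Then $\bga$ minimizes $G_{\ba,\bt}$ if and only if there are real numbers $w_i$, $i\in I$, such that
\begin{gather}
W^i_\bga\ge w_ig\ \text{ n.e.\ on }A_i,\qquad W^i_\bga=w_ig\quad\gamma^i\text{-a.e.},\label{k1}\\
w_i\le t_i,\qquad w_i=t_i\ \text{ whenever }m_i(\bga)<a_i.\label{k2}
\end{gather}
All minimizers have the same image $R\bga$.
\end{lemma}

\begin{proof}
For $\nu\in\K_i$ put $\Phi_i(\nu):=\alpha_i\kappa(\chi+R\bga,\nu)+\Lambda_i(\nu)$. If $G_{\ba,\bt}(\bmu)<\infty$, then
\begin{equation}\label{exp}G_{\ba,\bt}(\bmu)-G_{\ba,\bt}(\bga)=\|R\bmu-R\bga\|^2+2\sum_i\bigl[\Phi_i(\mu^i)-\Phi_i(\gamma^i)\bigr],\end{equation}
and the series converges absolutely. So $\bga$ is a minimizer if each $\gamma^i$ minimizes $\Phi_i$. The converse follows on replacing one component $\gamma^i$ by $(1-\epsilon)\gamma^i+\epsilon\nu$, where $\Phi_i(\nu)<\infty$, and letting $\epsilon\to0$. Then (\ref{exp}) also gives the uniqueness of $R\bga$.

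For any real $w_i$,
\begin{equation}\label{phi}\Phi_i(\nu)-w_ia_i=\langle W^i_\bga-w_ig,\nu\rangle+(t_i-w_i)\bigl(a_i-\langle g,\nu\rangle\bigr).\end{equation}
Under (\ref{k1}) and (\ref{k2}) this is nonnegative and vanishes at $\gamma^i$, so $\gamma^i$ minimizes $\Phi_i$.

Conversely, let $\gamma^i$ minimize $\Phi_i$ and put $w_i:=\Phi_i(\gamma^i)/a_i$. Then (\ref{phi}) is nonnegative on $\K_i$. Taking $\nu=0$ gives $w_i\le t_i$. Taking all $\nu$ with $\langle g,\nu\rangle=a_i$ gives the first part of (\ref{k1}). For $\nu=\gamma^i$ the two terms on the right are now nonnegative with sum zero, which gives the remaining assertions.
\end{proof}

\begin{corollary}\label{c:full}
Let $\ba\in\D$ and let $\bga$ be any extremal measure for $\ba$. Then $\ba\in\Sol$ if and only if $m_\ell(\bga)=a_\ell$ for all $\ell\in L$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:inf}, the solutions of the Gauss problem are exactly the extremal measures with $m_i=a_i$ for all $i$. Since $m_i\le a_i$ and $|\ba|<\infty$, this condition is equivalent to $\sum_im_i=|\ba|$. By Lemma~\ref{l:kkt}, the sum $\sum_im_i(\bga)=\langle g,|R\bga|\rangle$ is the same for all extremal~$\bga$.
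\end{proof}

\section{Proof of Theorem~\ref{th:main}}

\begin{lemma}\label{l:slack}
Let $\ba\in\D$, $\ell\in L$, and let $\bga\in\E^+(\bA)$ satisfy $m_\ell(\bga)<a_\ell$. Then $\bga$ is extremal for $\ba$ if and only if it solves the $(\ba,\ell)$-problem.
\end{lemma}

\begin{proof}
Consider the measures that are admissible in the $(\ba,\ell)$-problem and have $m_\ell\le a_\ell$. On them the functional (\ref{auxf}) equals $G_{\ba,\bp}-2p_\ell a_\ell$, and on the rest of $\K(\ba)$ we have $G_{\ba,\bp}=\infty$. This proves the ``if'' part.

Let $\bga$ be extremal, and suppose that an admissible $\bmu$ gives (\ref{auxf}) a smaller value than $\bga$ does. By convexity, so does $(1-\epsilon)\bga+\epsilon\bmu$ for $0<\epsilon<1$. For small $\epsilon$ this measure has $m_\ell<a_\ell$, a contradiction.
\end{proof}

By Corollary~\ref{c:full}, a vector $\ba\in\D$ lies outside $\Sol$ if and only if some extremal measure has $m_\ell<a_\ell$ for some $\ell\in L$. By Lemma~\ref{l:slack}, this means that $\Sigma_\ell(\ba)<a_\ell$ for some $\ell\in L$. This proves~(\ref{main}).

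(i) Given two solutions of the $(\ba,\ell)$-problem, take $a_\ell$ so large that both are extremal. They then have the same image $R\bsi$. If $L=\{\ell\}$, this image determines $m_\ell(\bsi)=\langle g,|R\bsi|\rangle-\sum_{i\ne\ell}a_i$. If $A_\ell$ meets no other plate, then $\sigma^\ell$ is the restriction of $|R\bsi|$ to~$A_\ell$.

(ii) Here $p_\ell=0$. So $\sigma^\ell$ minimizes $\|\chi+\sum_{i\ne\ell}\alpha_i\sigma^i+\alpha_\ell\nu\|$ over the $\nu\in\E^+_{A_\ell}$ with $\langle g,\nu\rangle<\infty$. These measures include the compactly supported ones, and so are strongly dense in $\E^+_{A_\ell}$.

(iii) Suppose that the stated bound is finite, take $a_\ell$ larger than it, and let $\bga$ be extremal. Lemma~\ref{l:kkt} gives $\kappa(\chi+R\bga)=-w_\ell g\ge0$ $\gamma^\ell$-a.e. Hence $\kappa\gamma^\ell\le\kappa(\chi^++R\bga^+)$ $\gamma^\ell$-a.e. By Lemma~\ref{l:mass}, $m_\ell(\bga)$ does not exceed the bound. By Lemma~\ref{l:slack}, $\Sigma_\ell(\ba)\le m_\ell(\bga)$.\hfill$\square$

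\section{Proof of Theorem~\ref{th:comp} and of its corollaries}

\begin{lemma}\label{l:comp}
Assume the domination principle. Let $\ba,\ba'\in\D$, and let $\bga$, $\bga'$ minimize $G_{\ba,\bt}$, $G_{\ba',\bt'}$, with constants $w_i$, $w_i'$ as in Lemma~{\rm\ref{l:kkt}}. Put $\delta_i:=\alpha_i(w_i-w_i')$. Let $\Theta(s)=s^+$. If $g=1$ and Frostman's principle holds, $\Theta$ may also be $1_{(0,\infty)}$ or $1_{[0,\infty)}$. Then there is a summable family $(J_i)_{i\in I}$ with
\[\sum_{i\in I}J_i\ge0,\qquad J_i\le\Theta(\delta_i)\,\alpha_i\bigl(m_i(\bga)-m_i(\bga')\bigr).\]
\end{lemma}

\begin{proof}
Put $\nu:=R\bga-R\bga'$, $v:=\kappa\nu$ and
\[J_i:=\alpha_i\int g\,\Theta(v/g)\,d(\gamma^i-\gamma'^i).\]
The function $\psi_i$ is finite a.e.\ for $\gamma^i+\gamma'^i$, so $W^i_\bga-W^i_{\bga'}=\alpha_iv$ a.e.\ for this measure. By~(\ref{k1}),
\[\alpha_iv\le\alpha_i\delta_ig\quad\gamma^i\text{-a.e.},\qquad\alpha_iv\ge\alpha_i\delta_ig\quad\gamma'^i\text{-a.e.}\]
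Since $\Theta$ is nondecreasing, $\alpha_i\Theta(v/g)\le\alpha_i\Theta(\delta_i)$ $\gamma^i$-a.e., and the reverse inequality holds $\gamma'^i$-a.e. This gives the bound on~$J_i$.

Both $v$ and $g$ are integrable for $|R\bga|+|R\bga'|$. Hence $(J_i)$ is summable, with sum $\int g\,\Theta(v/g)\,d\nu$. For $\Theta(s)=s^+$ the sum is nonnegative by Lemma~\ref{l:plus}. In the other two cases it equals $\nu(E)$, where $E=\{v>0\}$ or $E=\{v\ge0\}$. Lemma~\ref{l:kato} gives $\kappa(\nu^-|_E)\le\kappa(\nu^+|_E)$ n.e., so $\nu(E)\ge0$ by Lemma~\ref{l:mass} with $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Reversing all the signs $\alpha_i$ and the sign of $\chi$ does not change $G$, so we may assume $\alpha_\ell=1$. We may also assume $\Sigma_\ell(\ba)<\infty$. Let $\bga$ be any solution of the $(\ba,\ell)$-problem, write $\rho:=\rho_\ell(\ba,\ba')$, and choose
\[a_\ell=a_\ell'>m_\ell(\bga)+\rho.\]
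This choice affects neither the thresholds nor $\rho$. By Lemma~\ref{l:slack}, $\bga$ is extremal for $\ba$, and $w_\ell=p_\ell$ by~(\ref{k2}).

For $0<\epsilon<1$ put $t_\ell':=p_\ell-\epsilon$ and $t_i':=p_i$ for $i\ne\ell$. Let $\bga'=\bga'_\epsilon$ minimize $G_{\ba',\bt'}$. In Lemma~\ref{l:comp} we then have $\delta_\ell\ge\epsilon>0$. Moreover,
\begin{equation}\label{ineq}\alpha_i\bigl(m_i(\bga)-m_i(\bga')\bigr)\le\alpha_i(a_i-a_i')\quad\text{if }i\ne\ell\text{ and }\delta_i>0.\end{equation}
Indeed, if $\alpha_i=1$, then $w_i'<w_i\le p_i$, so $m_i(\bga')=a_i'$, while $m_i(\bga)\le a_i$. If $\alpha_i=-1$, then $w_i<w_i'\le p_i$, so $m_i(\bga)=a_i$, while $m_i(\bga')\le a_i'$.

In case (i) take $\Theta(s)=s^+$. By (\ref{ineq}), $J_i\le0$ for $i\ne\ell$, so $0\le J_\ell\le\delta_\ell(m_\ell(\bga)-m_\ell(\bga'))$. In case (ii) take $\Theta=1_{(0,\infty)}$. Then $\sum_{i\ne\ell}J_i\le\rho$, so $-\rho\le J_\ell\le m_\ell(\bga)-m_\ell(\bga')$. In both cases
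\begin{equation}\label{eps}m_\ell(\bga'_\epsilon)\le m_\ell(\bga)+\rho.\end{equation}

Since $G_{\ba',\bt'}\le G_{\ba',\bp}\le G_{\ba',\bt'}+2\epsilon a_\ell'$, the measures $\bga'_{1/k}$, $k\ge2$, form a minimizing sequence for $G_{\ba',\bp}$. By Lemma~\ref{l:exist} it has a vague cluster point $\bga'_0$ that is extremal for $\ba'$. As $m_\ell$ is vaguely l.s.c., (\ref{eps}) gives
\[m_\ell(\bga_0')\le m_\ell(\bga)+\rho<a_\ell'.\]
By Lemma~\ref{l:slack}, $\bga_0'$ solves the $(\ba',\ell)$-problem. Hence $\Sigma_\ell(\ba')\le m_\ell(\bga)+\rho$, and it remains to take the infimum over~$\bga$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
For $\ell\in L\cap I^-$ we have $\rho_\ell(\ba,\ba')=0$, so $a_\ell\le a_\ell'\le\Sigma_\ell(\ba')\le\Sigma_\ell(\ba)$. For $\ell\in L\cap I^+$ the same holds with $\ba''$ in place of $\ba'$. Now apply (\ref{main}). Closedness follows from (\ref{main}) and Theorem~\ref{th:comp}(ii).
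\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:box}]
Let $\hat\ba$ satisfy (\ref{sum}), with $\hat a_i=a_i$ off $L$ and $\hat a_\ell\ge\tilde a_\ell$ on $L$. Then $\hat\ba\in\D$ by Lemma~\ref{l:inf}, and $\tilde\bla$ is extremal for $\hat\ba$ because $p_\ell=0$ on $L$. Taking $\hat\ba=\ba$, we get (i) from Corollary~\ref{c:full}.

In (ii) we have $\tilde\ba\in\Sol$ and $\tilde\ba\preceq\ba$, so Corollary~\ref{cor:order} applies.

For (iii), take $\hat a_\ell>\tilde a_\ell$ for all $\ell\in L$. Apply Lemma~\ref{l:comp} with $\Theta=1_{[0,\infty)}$ to a solution $\bga$ for $\ba$ and to $\bga'=\tilde\bla$, $\ba'=\hat\ba$. For $\ell\in L$ we have $w_\ell'=0$, so $\delta_\ell=-w_\ell\ge0$ and $J_\ell\le\tilde a_\ell-a_\ell$. For $i\notin L$ we have $J_i\le0$. Summation completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:counter}}

Let $\omega_r$ be the uniform probability measure on the sphere $S_r:=\{|x|=r\}$, and write $\kappa_\alpha\omega_r(x)=k(|x|,r)$. The function $k$ is symmetric and homogeneous of degree $\alpha-n$. Since $\alpha>1$, the function $k(\cdot,1)$ is finite and continuous on $[0,\infty)$, with $k(0,1)=1$. Since $2<\alpha<n$, we have $\Delta|x|^{\alpha-n}<0$ for $x\ne0$, so $k(\cdot,1)$ decreases strictly on $[0,1]$. Therefore
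\[\beta:=\frac{k(\frac12,1)}{k(1,1)}>1,\qquad\eta:=\frac{\beta-1}{k(1,1)}>0.\]
In physical terms, a grounded sphere responds to a charge inside it with a larger charge of opposite sign. The construction exploits this effect.

Put $b:=\beta+\eta$. For large $N$ let $(r_1,r_2,r_3,r_4):=(\frac12,1,N,N^2)$ and $r_j':=(1-1/N)r_j$. For $y\in\mathbb R^3$ define
\[z_j:=b-y_j\quad(j\le3),\qquad z_4:=4b-z_2,\qquad\nu_y:=b\sum_{j=1}^3\omega_{r_j'}-\sum_{j=1}^4z_j\omega_{r_j}.\]
Let $u_y(r)$ be the value of $\kappa_\alpha\nu_y$ on $S_r$. As $N\to\infty$, the following affine functions of $y$ converge coefficientwise:
\begin{align}
u_y(r_1)&\to k(\tfrac12,\tfrac12)y_1+k(\tfrac12,1)y_2,\label{e1}\\
u_y(r_2)-u_y(r_4)&\to k(\tfrac12,1)y_1+k(1,1)y_2,\label{e2}\\
N^{n-\alpha}u_y(r_3)&\to y_1+y_2+k(1,1)y_3.\label{e3}
\end{align}
The three limit forms are linearly independent, by strict positive definiteness. So for large $N$ there are two points $\tilde y$ and $y^*$ with the following properties.
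\begin{itemize}
\item At $\tilde y$ the left-hand sides of (\ref{e1})--(\ref{e3}) vanish, and $\tilde y\to0$.
\item At $y^*$ the left-hand sides of (\ref{e2}) and (\ref{e3}) vanish, and $y_1^*=1$. Thus $y^*\to(1,-\beta,\eta)$ and $u_{y^*}(r_1)\to\|\omega_{1/2}-\beta\omega_1\|^2>0$.
\end{itemize}
Denote the corresponding coefficients by $\tilde z_j$ and $z_j^*$. Fix $N$ so large that the seven radii are distinct, all $\tilde z_j$ and $z_j^*$ are positive, $u_{y^*}(r_1)>0$, and
\begin{equation}\label{zz}z_1^*=b-1<\tilde z_1,\qquad z_3^*<b-\eta/2<\tilde z_3.\end{equation}
Both $\nu_{\tilde y}$ and $\nu_{y^*}$ have compact support and total charge less than $-b$. Hence their potentials are negative for $|x|\ge N'$, for some $N'>N^2$.

Take the three spheres $S_{r_j'}$, $j\le3$, as positive plates, each with charge $b$. Take the negative plates
\[A_1:=S_{r_1}\cup\{x_1\ge N'\},\qquad A_2:=S_{r_2}\cup S_{r_4},\qquad A_3:=S_{r_3}\cup\{x_1\le-N'\},\]
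with $a_1:=b-1$, $a_2:=4b$ and $a_3:=b-\eta/2$. Then $L=\{1,3\}$ and $\ba\in\D$. Define $\tilde\bla$ and $\bga$ by $R\tilde\bla=\nu_{\tilde y}$ and $R\bga=\nu_{y^*}$. On each compact plate, both have the prescribed charge and a constant potential.

For $\ell\in L$ we have $W^\ell_{\tilde\bla}\ge0$ on $A_\ell$, with equality on $S_{r_\ell}$. Hence every $\bmu$ admissible in (\ref{old}) satisfies
\[G(\bmu)-G(\tilde\bla)=\|R\bmu-R\tilde\bla\|^2+2\sum_{\ell\in L}\langle W^\ell_{\tilde\bla},\mu^\ell\rangle\ge\|R\bmu-R\tilde\bla\|^2.\]
So $\tilde\bla$ is the unique solution of (\ref{old}), and $a_\ell<\tilde z_\ell=\tilde a_\ell$ for $\ell\in L$ by (\ref{zz}).

The measure $\bga$ satisfies (\ref{k1}) and (\ref{k2}) for $\bt=\bp$, with $w_1=-u_{y^*}(r_1)<0$ and $w_3=0$. It is therefore extremal for $\ba$. Since $m_3(\bga)=z_3^*<a_3$, Corollary~\ref{c:full} gives $\ba\notin\Sol$.

The last assertion of the theorem follows. Indeed, $\kappa_\alpha$ satisfies the domination principle for $\alpha\le2$, and Corollary~\ref{cor:box}(ii) was deduced from (\ref{main}) and the conclusion of Theorem~\ref{th:comp}(i) alone.\hfill$\square$

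\section{Proofs of Propositions~\ref{pr:riesz} and~\ref{pr:univ}}\label{sec:last}

\begin{proof}[Proof of Proposition~\ref{pr:riesz}]
The negative plates have infinite capacity, so $I^-\subset L$. Also $p_\ell=0$ on~$L$.

Suppose that $L=I^-$ and (\ref{half}) holds, but $\ba\notin\Sol$. An extremal measure $\bga$ then has full charge on each positive plate, and $m_\ell(\bga)<a_\ell$ for some $\ell\in I^-$. By (\ref{half}), the bounded measure $\nu:=\chi+R\bga$ has $\nu(\mathbb R^n)>0$. By Lemma~\ref{l:kkt}, $w_\ell=0$ and $\kappa_\alpha\nu\le0$ n.e.\ on $A_\ell$. Lemma~\ref{l:thin} shows that $A_\ell$ is $\alpha$-thin at infinity, a contradiction.

Conversely, let $\alpha\le2$ and $\chi\ge0$, let $\bla$ solve the Gauss problem, and put $\nu:=\chi+R\bla$. For $j\in I^-$ we have $\kappa_\alpha\nu=-w_j\ge0$ $\lambda^j$-a.e. Hence
\[\kappa_\alpha(R\bla^-)\le\kappa_\alpha(\chi+R\bla^+)\quad R\bla^-\text{-a.e.}\]
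Lemma~\ref{l:mass} gives (\ref{half}), and domination gives $\kappa_\alpha\nu\ge0$ n.e.

Suppose there is $\ell\in L\cap I^+$. Then $\kappa_\alpha\nu=w_\ell\le0$ $\lambda^\ell$-a.e., so $E:=A_\ell\cap\{\kappa_\alpha\nu\le0\}$ carries $\lambda^\ell$. As $E$ does not meet $A^-$, we have $\nu|_E\ge\lambda^\ell\ne0$. On the other hand, Lemma~\ref{l:kato} for $-\nu$ and $E$ gives $\kappa_\alpha(\nu|_E)\le0$ n.e. This is impossible, so every positive plate has finite capacity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:univ}]
We superpose Green equilibrium measures of an increasing family of shells, as in the Buyarov--Rakhmanov representation~\cite{BR}. In the variable $\tau=1/|x|$, the potential of $\omega_{1/t}$ is $\min(t,\tau)$. Choose $N>0$ so large that
\[l(s):=\tfrac12\phi'(s)e^{-Ns}\quad\text{and}\quad r(s):=\tfrac12(1-\phi'(s))e^{-Ns}\]
decrease on $[0,T]$. Then the shells $K_s:=\{l(s)\le\tau\le1-r(s)\}$ increase with $s$. Define probability measures on $K_s$ by
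\[\xi_s:=(1-\phi'(s))\,\omega_{1/l(s)}+\phi'(s)\,\omega_{1/(1-r(s))}.\]
Let $V_s$ be the potential of $\xi_s-\phi'(s)\omega_1$. As a function of $\tau$, it increases from $0$ on $[0,l(s)]$, is constant on $[l(s),1-r(s)]$, and decreases on $[1-r(s),1]$. For $\tau\ge1$ it equals $(1-\phi'(s))l(s)-\phi'(s)r(s)=0$. So $V_s$ is nonnegative, is maximal on $K_s$, and vanishes on~$S_1$.

Put
\[A_1:=K_T,\qquad A_2:=S_1\cup\{|x|\ge2/l(T)\},\qquad\chi:=\phi(T)\omega_1-\int_0^T\xi_s\,ds.\]
Given $0<a_1\le T$, take $a_2>\phi(a_1)$ and $\bga:=\bigl(\int_0^{a_1}\xi_s\,ds,\ \phi(a_1)\omega_1\bigr)$. The potential of $\chi+R\bga$ is $-\int_{a_1}^TV_s\,ds$. It attains its minimum throughout $K_{a_1}$, which carries $\gamma^1$. It is also nonpositive and vanishes on $S_1$. By Lemma~\ref{l:kkt} with $w_2=0$, the measure $\bga$ is extremal. It is the only extremal measure, since the plates are disjoint. Lemma~\ref{l:slack} now gives $\Sigma_2(\ba)=\phi(a_1)$.
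\end{proof}

\end{document}
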